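# Isoperimetric Ratios of Planar Tilings

Claude

*Autonomous unpublished manuscript*

## Abstract

We disprove Steinhaus's conjecture that regular hexagons minimize the largest isoperimetric ratio of a tile in a planar tiling. It fails even for doubly periodic tilings by two shapes. We prove the conjecture, with uniqueness, for convex tiles of unrestricted sizes, and we show that tiles of bounded size, convex or not, cannot all be nearly circular.

## 1. Introduction

By the Honeycomb Theorem of Hales [H], no tiling of the plane by regions of equal area has less average perimeter than the regular hexagonal tiling. Steinhaus asked what happens when the tiles may have different sizes. The cost of a tile is then its *isoperimetric ratio*, perimeter squared divided by area, which is $4\pi\approx12.566$ for a disc and $8\sqrt3\approx13.856$ for a regular hexagon. His conjecture ([CFG, Problem C15]; see [LW, Conjecture 1]) reads as follows:

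*Among planar tilings whose tiles have diameters bounded below by a positive constant, the regular hexagonal tiling minimizes the largest isoperimetric ratio of a tile.*

Our Theorem 2.2 shows that the conjecture is false. If a small, suitably inflated triangle is inserted at each vertex of the honeycomb, then every tile has ratio less than $13.641$. We also determine what remains true:

| Tilings with diameters bounded below | Infimum of the largest ratio |
|---|---|
| All | $4\pi$, not attained (Prop. 2.4) |
| Diameters also bounded above, or doubly periodic | between $12.847$ and $13.641$ (Thms. 2.2, 3.6) |
| Convex tiles | $8\sqrt3$, attained only by the regular honeycomb (Thm. 3.2) |

We do not determine the exact value in the second row.

For tiles of equal area the conjecture follows from [H], and earlier, for convex tiles, from the work of L. Fejes Tóth [F]. Lángi and Wang [LW] proved it, in a stronger averaged form and in every normed plane, for convex tilings that are *normal*, meaning that the inradii are bounded below and the circumradii above. Our Theorem 3.2 removes normality in the Euclidean plane. For nonconvex tiles of arbitrary relative sizes, we know of no earlier lower bound above $4\pi$.

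Honeycombs with Reuleaux triangles at vertices appear in work on least-perimeter tilings with two prescribed areas (Fortes and Teixeira [FT]; Nobili, Novaga, and Paolini [NNP]). A Reuleaux triangle has ratio about $14.004$, so those tilings are not counterexamples. Ours inflates the triangles beyond that equilibrium shape.

Both lower bounds follow the plan by which Chung et al. [C] found the best tilings by convex pentagons. One bounds each tile by an isoperimetric inequality that remembers its corners, restricts the corners by an Euler count, and combines the two by linear approximation.

For convex tiles we use their inequality for polygons with given angles and their count of angles at vertices. Since tile sizes are now uncontrolled, we truncate by a length-area argument of the kind used by He and Schramm [HS]. For curved tiles we use an inequality for given chords, with signed areas between arcs and chords as in [H]. The Euler count is then applied at every scale at once, by a device familiar in graph theory (compare [CN]).

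## 2. Tilings

**2.1. Definitions.** A *tile* is a closed topological disc with rectifiable boundary. A *tiling* is a locally finite covering of the plane by tiles with disjoint interiors. It need not be edge to edge.

A tile $T$ has perimeter $P(T)$, area $A(T)$, and ratio $Q(T)=P(T)^2/A(T)$. Note that $P(T)\ge2\operatorname{diam}T$. For a tiling $\mathcal T$ we put
$$Q(\mathcal T)=\sup_{T\in\mathcal T}Q(T).$$

Let $D_r$ be the closed disc of radius $r$ about the origin and $C_r$ its boundary. A tiling has *sublinear growth* if the largest diameter of a tile meeting $D_r$ is $o(r)$ as $r\to\infty$. Tilings with bounded diameters, including doubly periodic tilings, have sublinear growth.

**Theorem 2.2.** *There is a doubly periodic tiling $\mathcal T$ by congruent copies of two tiles with $Q(\mathcal T)<13.641<8\sqrt3$. In particular, Steinhaus's conjecture is false.*

*Proof.* Start with the tiling by regular hexagons of side 1, and fix $0<t<1/2$ and $0<\varphi<\pi/3$. On the three edges at each vertex, mark the points at distance $t$ from the vertex. They span an equilateral triangle of side $\sqrt3\,t$. Replace each side of this triangle by a circular arc of central angle $2\varphi$ bulging outward. The resulting region is a *small tile*.

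Since $\varphi<\pi/3$, each small tile lies in the disc of radius $t$ about its vertex, so the small tiles are disjoint. What remains of each hexagon is a *large tile*, with six straight sides and six concave ones.

Put
$$\lambda=2-\sqrt3\,\frac{\varphi}{\sin\varphi},\qquad \mu=1+\sqrt3\,\frac{\varphi-\sin\varphi\cos\varphi}{\sin^2\varphi}.$$
Each arc has length $\sqrt3\,t\varphi/\sin\varphi=(2-\lambda)t$. The area between it and its chord is $\frac34t^2(\varphi-\sin\varphi\cos\varphi)/\sin^2\varphi$. Hence a small tile has
$$P=3(2-\lambda)t,\qquad A=\frac{3\sqrt3}{4}\mu t^2,\qquad Q=\frac{4\sqrt3\,(2-\lambda)^2}{\mu}.$$
At each of its six corners, a hexagon exchanges length $2t$ for one arc and loses a third of a small tile. Hence a large tile has
$$P=6(1-\lambda t),\qquad A=\frac{3\sqrt3}{2}(1-\mu t^2),\qquad Q=8\sqrt3\,\frac{(1-\lambda t)^2}{1-\mu t^2}.$$

Take $\varphi=3\pi/16$, so that $\lambda=0.163576\ldots$ and $\mu=1.713277\ldots$, and take $t=\lambda/\mu=0.0954\ldots$. The small tile has ratio $13.637\ldots$. The large tile has ratio $8\sqrt3\,(1-\lambda^2/\mu)=13.640\ldots$. ∎

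**Remark 2.3.** The large tile loses perimeter to first order in $t$ but loses area only to second order, while the ratio of the small tile does not depend on $t$.

The sizes need not be extremely different. For $\varphi=0.55$ and $t=0.2$, the two ratios are $13.848\ldots$ and $13.808\ldots$, and the areas differ by a factor less than 29. Replacing the arcs by fine inscribed polygonal lines gives counterexamples by polygons.

If the diameters are bounded only from below, as in the conjecture, one can do much better.

**Proposition 2.4.** *Among tilings with diameters bounded below, the infimum of $Q(\mathcal T)$ is $4\pi$, and it is not attained.*

*Proof.* Every tile has ratio at least $4\pi$, with equality only for round discs. Discs cannot form a tiling, since finitely many tangent discs cannot cover the boundary of another.

Fix $0<h<1$ and $K>1$. Let $V_0$ be the set $\{x^2+y^2\le1,\ |y|\le h\}$ translated upward by $h(K-1)/(K+1)$, and let $V_n=(-K)^nV_0$. The flat tops of $V_0$ and $V_1$ have the same midpoint $(0,\,2Kh/(K+1))$, and $V_0$ is the image of $V_1$ under contraction by $1/K$ toward that point. Thus $V_0\subset V_1$, and $V_0$ meets $\partial V_1$ exactly along its own flat top. The closure $T_1$ of $V_1\setminus V_0$ is therefore a tile, and
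$$Q(T_1)\le\frac{(K+1)^2P(V_0)^2}{(K^2-1)A(V_0)}=\frac{K+1}{K-1}\,Q(V_0).$$

The origin is interior to $V_0$, so the increasing sets $V_n$ exhaust the plane. Hence $V_0$ and the tiles $(-K)^nT_1$, $n\ge0$, form a tiling with diameters bounded below. As $h\to1$ and $K\to\infty$, its largest ratio tends to $4\pi$. ∎

## 3. Isoperimetric Ratios of Planar Tilings

Theorem 3.2 treats convex tiles and Theorem 3.6 treats general ones. We start from a classical inequality of Lhuilier, in the form given in [C, Prop. 3.1].

**Proposition 3.1.** *A convex $n$-gon $T$ with angles $a_1,\dots,a_n$ satisfies*
$$Q(T)\ge4\sum\cot(a_i/2)\ge4n\tan(\pi/n),$$
*with equality throughout only if $T$ is regular.*

**Theorem 3.2.** *Every tiling by convex tiles, other than a regular hexagonal tiling, has a tile of ratio greater than $8\sqrt3$.*

*Remarks.* No bound on the sizes of the tiles is assumed.

Under Steinhaus's hypothesis, local finiteness need not be assumed either. Suppose that all tiles are convex, with diameter at least $d$ and ratio at most $8\sqrt3$. A tile meeting $D_r$ contains a homothetic copy of itself of diameter $d$ inside $D_{r+d}$. This copy has area at least $d^2/(2\sqrt3)$, so only finitely many tiles meet $D_r$.

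*Proof of Theorem 3.2.* Suppose that all tiles have ratio at most $8\sqrt3$. Each tile is a polygon, cut out by lines separating it from its finitely many neighbors. We count as corners only angles less than $\pi$. By Proposition 3.1, each tile is a regular hexagon or has at least seven corners. Call the latter tiles *exceptional*.

Give a corner of angle $a$ the *charge* $a-2\pi/3$. The corners of a regular hexagon have no charge. An $n$-gon has total charge $(n-6)\pi/3$, so an exceptional tile has total charge at least $\pi/3$. Any set of corners of one tile has charge at least $-2\pi$, because the charge of a corner exceeds the negative of its exterior angle.

The corners at any one point have total charge at most 0. Indeed, if there are any, then either there are at least three, with angles summing to $2\pi$, or the point is interior to a side of a tile and there are at least two, with angles summing to $\pi$.

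Let $N(r)$ be the number of exceptional tiles meeting $D_r$, and $m(r)$ the number meeting $C_r$. Summing the charges of all corners in $D_r$ gives
$$\frac\pi3\bigl(N(r)-m(r)\bigr)-2\pi m(r)\le0,$$
that is,
$$N(r)\le7m(r).\tag{1}$$

Let $0<r<r'$. For an exceptional tile $T$, the radii $s\in[r,r']$ for which $C_s$ meets $T$ form an interval, possibly empty. Call its length $w_T$, and note that $w_T\le\operatorname{diam}T$. If $w_T>0$, contract $T$ to diameter $w_T$ toward one of its points on the smallest of these circles. By convexity the image lies in $T\cap D_{r'}$, and its area is at least $(2w_T)^2/(8\sqrt3)$. Therefore
$$\sum w_T^2\le2\sqrt3\,\pi r'^2<11r'^2.$$
By (1) and the Cauchy–Schwarz inequality,
$$(r'-r)N(r)\le7\int_r^{r'}m(s)\,ds=7\sum w_T\le7r'\sqrt{11N(r')}.$$
Hence
$$N(r')\ge\frac1{539}\Bigl(1-\frac r{r'}\Bigr)^2N(r)^2.\tag{2}$$

Suppose that there are infinitely many exceptional tiles. Choose $r_0$ with $N(r_0)\ge64\cdot539$, and put $r_k=(2-2^{-k})r_0$. Then $1-r_k/r_{k+1}\ge2^{-k-2}$, so (2) gives $N(r_k)\ge4^kN(r_0)$ by induction. Thus infinitely many tiles meet $D_{2r_0}$, a contradiction.

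There are therefore only finitely many exceptional tiles. Then $m(r)=0$ for large $r$, and by (1) there are none.

All tiles are now regular hexagons. No corner lies in the interior of a side, because $\pi$ is not a multiple of $2\pi/3$. So the tiling is edge to edge, and it is a regular hexagonal tiling. ∎

We turn to general tiles. For an oriented rectifiable arc, let $\ell>0$ be its length and $c$ the length of its chord. Let $b$ be the signed area enclosed by following the arc and returning along the chord. Put
$$g(x)=x\cot x,\qquad |x|<\pi.$$
This function is even, $g(x)=1-x^2/3-x^4/45-\cdots$, and all its nonzero Taylor coefficients after the first are negative. Hence $g\le1$, $g$ decreases on $[0,\pi)$, and $g(x)+x^2/3$ is concave.

**3.3. Lemma.** *(a) Cut the counterclockwise boundary of a tile of perimeter $P$ and area $A$ into at least two arcs $e$, and put $x_e=\pi\ell_e/P$. Then*
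$$\frac{4\pi A}{P}\le\sum_e\frac{4x_eb_e+c_e^2\,g(x_e)}{\ell_e}.$$

*(b) For every arc and every $|\theta|<\pi$,*
$$4\theta b+c^2g(\theta)\le\ell^2.$$

*Proof.* We use the inequality behind Hurwitz's proof of the isoperimetric theorem. A closed Lipschitz curve $z(s)=\sum z_ke^{iks}$, $0\le s\le2\pi$, has signed area $\pi\sum k|z_k|^2$ and energy $\int|z'|^2=2\pi\sum k^2|z_k|^2$. Thus its energy is at least twice its signed area.

Given a chord of length $c$ and a number $0<x<\pi$, join the endpoints of the chord by the counterclockwise circular arc of central angle $2x$, traversed at constant speed in time $2x$. Call this path a *cap*. Its radius is $\rho=c/(2\sin x)$, its energy is $2x\rho^2$, and the area between it and the chord is $\rho^2(2x-\sin2x)/2$. Its energy minus twice that area is therefore
$$\rho^2\sin2x=\tfrac12c^2\cot x.$$

For (a), replace each arc $e$ by the cap with $x=x_e$. The total time is $2\pi$. So the signed area $A_0$ of the polygon of chords satisfies $A_0\le\frac14\sum c_e^2\cot x_e$. Now use $A=A_0+\sum b_e$, and multiply by $4\pi/P=4x_e/\ell_e$.

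For (b) with $\theta>0$, traverse the arc at constant speed in time $2\theta$ and return along the cap with $x=\pi-\theta$. This gives
$$2b\le\frac{\ell^2}{2\theta}-\tfrac12c^2\cot\theta,$$
as claimed. For $\theta<0$, reverse the arc. For $\theta=0$, the claim is $c\le\ell$. ∎

Part (b) bounds each term in (a) by $\ell_e$. The next lemma shows that the two tiles sharing an arc cannot both come close to this bound. Define the increasing function
$$\delta(x)=\frac{x^2}{12+2x^2},\qquad x\ge0.$$

**3.4. Lemma.** *For every arc and all $0<x,y<\pi$,*
$$B:=\frac{4(x-y)b+c^2\bigl(g(x)+g(y)\bigr)}{\ell^2}\le2-2\delta(x+y).$$

*Proof.* Put $\gamma=c^2/\ell^2$ and $\psi=x+y$. Apply Lemma 3.3(b) with $\theta=(x-y)/2$, the midpoint of $x$ and $-y$. By the concavity of $g(x)+x^2/3$,
$$2-B\ge\gamma\bigl(2g(\theta)-g(x)-g(-y)\bigr)\ge\frac\gamma3\,(x^2+y^2-2\theta^2)=\frac{\gamma\psi^2}{6}.$$

Next apply Lemma 3.3(b) with $\theta=x-y$. Since $g(\max\{x,y\})\le g(x-y)$ and $g\le1$,
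$$2-B\ge1-\gamma\bigl(g(x)+g(y)-g(x-y)\bigr)\ge1-\gamma.$$

Adding $\psi^2/6$ times the second inequality to the first eliminates $\gamma$ and gives $2-B\ge\psi^2/(6+\psi^2)=2\delta(\psi)$. ∎

For the Euler count, we need each pair of tiles to share at most one arc. This can be arranged at no cost.

**3.5. Lemma.** *Suppose that two tiles $T,T'$ of a tiling have disconnected intersection. Then one can obtain a new tiling by deleting at least one tile in the convex hull of $T\cup T'$ and enlarging $T$ or $T'$ within that hull, without increasing its perimeter or its ratio.*

*Proof.* The set $\partial T\setminus T'$ has at least two components. Each is an open arc $\Gamma$ in the exterior of $T'$, with distinct endpoints on $\partial T'$. On the sphere, $\Gamma$ divides the exterior of $T'$ into two Jordan domains, and the interior of $T$ lies in one of them. Call the other one $W$.

The domain $W$ is a component of the complement of $T\cup T'$. Its boundary consists of $\Gamma$, the endpoints of $\Gamma$, and an open arc $\Gamma'\subset\partial T'$ which misses $T$. Different arcs $\Gamma$ give different components, so we may choose $W$ bounded. Its closure lies in the convex hull of $T\cup T'$ and is a union of other tiles.

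Delete those tiles. If $\Gamma$ is no longer than $\Gamma'$, replace $T'$ by $T'\cup\overline W$. This is a tile whose boundary has $\Gamma$ in place of $\Gamma'$, so its perimeter has not increased, while its area has. Otherwise replace $T$ by $T\cup\overline W$. ∎

**Theorem 3.6.** *Every tiling $\mathcal T$ of sublinear growth satisfies*
$$Q(\mathcal T)\ge4\pi\,\frac{432+2\pi^2}{432+\pi^2}>12.847.$$

*Remarks.* The bound does not depend on the relative sizes of the tiles.

The growth hypothesis cannot be weakened from $o(r)$ to $O(r)$, by the examples in Proposition 2.4.

*Proof of Theorem 3.6.* We may assume that $q=Q(\mathcal T)$ is finite. Let $M$ be large, and let $p$ be the largest perimeter of a tile meeting $D_{2M}$. Since $P^2\le qA\le q\pi(\operatorname{diam}T)^2$, we have $p=o(M)$.

Apply Lemma 3.5 to pairs of tiles contained in $D_{2M}$ for as long as possible. The process stops, because the number of tiles in $D_{2M}$ decreases. The bounds $q$ and $p$ remain valid. Any two tiles in $D_{2M}$ now meet in the empty set, a point, or an arc.

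First we choose where to truncate. A tile $T$ meets $C_\rho$ for an interval of radii $\rho$ of length at most $P(T)/2$. Hence
$$\int_M^{2M}\sum_{T\cap C_\rho\ne\emptyset}P(T)\,d\rho\le\frac12\sum_{T\cap D_{2M}\ne\emptyset}P(T)^2\le\frac q2\,\pi(2M+p)^2.$$
So there is a $\rho\in[M,2M]$ for which the tiles meeting $C_\rho$ have total perimeter $O(M)$.

Let $T_1,\dots,T_k$ be the tiles contained in the interior of $D_\rho$, with perimeters $P_i$ and areas $A_i$, and put $S=\sum P_i$. These tiles cover $D_{M-p}$, and $P_i\ge4\pi A_i/p$. Therefore
$$S\ge4\pi^2(M-p)^2/p.$$

Call an arc $T_i\cap T_j$ *shared*. Distinct shared arcs do not overlap, since by the nonplanarity of $K_{3,3}$ three tiles have at most two points in common. Cut the rest of each boundary into finitely many *free* arcs, so that each boundary has at least two arcs in all.

Let $U$ be the total length of the free arcs. Apart from finitely many points, each point of a free arc lies on only one $T_i$ and also lies on the boundary of a tile meeting $C_\rho$. Thus $U=O(M)$, and
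$$U/S\to0\quad\text{as }M\to\infty.\tag{3}$$
Below, sums over $e$ run over the shared arcs, so that
$$2\sum_e\ell_e=S-U.\tag{4}$$

Now add the inequalities of Lemma 3.3(a) for $T_1,\dots,T_k$. On the left, $4\pi A_i/P_i\ge4\pi P_i/q$. On the right, a free arc contributes at most its length, by Lemma 3.3(b). A shared arc $e=T_i\cap T_j$ occurs twice, with opposite orientations and hence opposite values of $b$. It contributes $\ell_eB$, with $B$ as in Lemma 3.4 for $x=\pi\ell_e/P_i$ and $y=\pi\ell_e/P_j$.

Put
$$p_e=\min\{P_i,P_j\},\qquad \xi_e=\pi\ell_e/p_e=\max\{x,y\}<\pi.$$
Since $\delta(x+y)\ge\delta(\xi_e)$, Lemma 3.4 and (4) give
$$\frac{4\pi}{q}\,S\le S-2\sum_e\ell_e\,\delta(\xi_e).\tag{5}$$

Next comes the Euler count. Form the graph whose vertices are the $T_i$ and whose edges are the shared arcs. It is planar and has no multiple edges, so every subgraph has at most three times as many edges as vertices. For each $s>0$, apply this to the tiles of perimeter greater than $s$:
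$$\#\{e:p_e>s\}\le3\,\#\{i:P_i>s\}.$$
Integrating over $s$ yields
$$\sum_ep_e\le3S.\tag{6}$$

Finally we pass to a linear approximation. The function $F(\xi)=\xi\,\delta(\xi)$ has
$$F''(\xi)=\frac{6\xi(18-\xi^2)}{(6+\xi^2)^3},$$
so it is convex on $[0,\pi]$. It lies above its tangent line $\alpha\xi-\beta$ at $\xi=\pi/6$. Here $\alpha,\beta>0$ and $\alpha-6\beta/\pi=\delta(\pi/6)$. Multiplying $F(\xi_e)\ge\alpha\xi_e-\beta$ by $p_e/\pi$ gives
$$\ell_e\,\delta(\xi_e)\ge\alpha\ell_e-\beta p_e/\pi.$$
By (4) and (6),
$$2\sum_e\ell_e\,\delta(\xi_e)\ge\alpha(S-U)-\frac{6\beta}{\pi}S=\delta(\pi/6)\,S-\alpha U.$$

Substitute this in (5), divide by $S$, and let $M\to\infty$. By (3),
$$\frac{4\pi}{q}\le1-\delta(\pi/6)=\frac{432+\pi^2}{432+2\pi^2}.$$
This is the stated bound. ∎

**Remark 3.7.** Theorems 2.2 and 3.6 leave open the exact infimum for tiles of bounded size. We expect that neither bound is sharp. The construction could be repeated at its new vertices, and the proof of Theorem 3.6 uses nothing about the angles at which the shared arcs meet.

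## References

[C] P. N. Chung, M. A. Fernandez, Y. Li, M. Mara, F. Morgan, I. Rosa Plata, N. Shah, L. Sordo Vieira, and E. Wikner, Isoperimetric pentagonal tilings, *Notices Amer. Math. Soc.* 59 (2012), 632–640.

[CFG] H. T. Croft, K. J. Falconer, and R. K. Guy, *Unsolved Problems in Geometry*, Springer, 1991.

[CN] N. Chiba and T. Nishizeki, Arboricity and subgraph listing algorithms, *SIAM J. Comput.* 14 (1985), 210–223.

[F] L. Fejes Tóth, *Regular Figures*, Pergamon, 1964.

[FT] M. A. Fortes and P. I. C. Teixeira, Minimum perimeter partitions of the plane into equal numbers of regions of two different areas, *Eur. Phys. J. E* 6 (2001), 133–137.

[H] T. C. Hales, The honeycomb conjecture, *Discrete Comput. Geom.* 25 (2001), 1–22.

[HS] Z.-X. He and O. Schramm, Hyperbolic and parabolic packings, *Discrete Comput. Geom.* 14 (1995), 123–149.

[LW] Z. Lángi and S. Wang, The Honeycomb Conjecture in normed planes and an alpha-convex variant of a theorem of Dowker, arXiv:2406.10622.

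[NNP] F. Nobili, M. Novaga, and E. Paolini, Periodic double tilings of the plane, arXiv:2502.08396.
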